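\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Ext}{Ext}

\title[Log Calabi--Yau varieties in mixed characteristic]{On the Deformations of Log Calabi--Yau Varieties in Mixed Characteristic}
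\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a logarithmic Bogomolov--Tian--Todorov theorem in mixed characteristic: a log Calabi--Yau variety of dimension $n$ over a perfect log point has unobstructed deformations, under hypotheses on its crystalline and de Rham cohomology in the single degree $n+1$ (and, for $p=2$, a lifting modulo $4$). The proof repletes the \v{C}ech nerve of a local lifting and extracts gluing data from a crystalline lift of the volume form. As an application, we smooth normal crossing Calabi--Yau varieties both in characteristic $p$ and over the Witt vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Bogomolov, Tian, and Todorov asserts that a complex Calabi--Yau manifold has unobstructed deformations, although its obstruction group is usually non-zero. In positive characteristic this fails: there are Calabi--Yau threefolds that do not lift to characteristic zero \cite{Hir99}.

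Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$. Following work of Schr\"oer \cite{Sch03} and Ekedahl--Shepherd-Barron \cite{ES05}, Brantner and Taelman showed that the failure is accounted for by two cohomological pathologies:

\begin{theorem}[{\cite[Theorem A]{BT24}}]\label{thm:bt}
Let $X$ be a smooth projective variety over $k$ with trivial canonical bundle. If the Hodge spectral sequence of $X$ degenerates and its crystalline cohomology is torsion-free, then the deformations of $X$ over Artinian $W$-algebras are unobstructed.
\end{theorem}

The purpose of this paper is to extend Theorem \ref{thm:bt} to degenerate Calabi--Yau varieties and to Calabi--Yau pairs. For a degenerate variety, unobstructedness has to include the direction in which the singularities are smoothed. Logarithmic geometry provides the language for this.

\subsection{Log Calabi--Yau varieties}\label{subsec:logcy}
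Fix a sharp, fine, and saturated monoid $Q$, and put $\Lambda=W\ps{Q}$. For an Artinian local $\Lambda$-algebra $A$ with residue field $k$, let $S_A$ denote $\Spec A$ with the log structure defined by $Q\to A$. Thus $S_k$ is a log point.

Let $X\to S_k$ be proper, log smooth, and of Cartier type \cite[(4.8)]{Kat89}. We write $\Omega^\bullet$ for the complex of relative log differential forms and $T$ for the dual of $\Omega^1$. We call $X$ \emph{log Calabi--Yau of dimension $n$} if $\Omega^1$ has rank $n$ and $\Omega^n\cong\cO_X$. A generator of $\Omega^n$ is a \emph{volume form}. We write $H^*_\crys(X/W)$ for Hyodo--Kato cohomology, and we regard $W$ and $W_2=W/p^2$ as $\Lambda$-algebras by sending $Q\setminus\{0\}$ to zero.

In characteristic zero, the deformation theory of such $X$ was initiated by Kawamata--Namikawa \cite{KN94}. After the work of Chan--Leung--Ma \cite{CLM23} and Felten--Filip--Ruddat \cite{FFR21}, unobstructedness was established by Felten--Petracci \cite{FP22}. In characteristic $p$, Nakkajima \cite{Nak00} treated log K3 surfaces, and Nakkajima--Yobuko \cite{NY21} constructed liftings modulo $p^2$ under a finite height hypothesis. We know of no earlier unobstructedness theorem for log Calabi--Yau varieties of arbitrary dimension in positive or mixed characteristic. Our main result is:

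\begin{theorem}\label{thm:main}
Let $X\to S_k$ be log Calabi--Yau of dimension $n$. Assume that
\begin{enumerate}
\item $H^{n+1}_\crys(X/W)$ is torsion-free;
\item $H^{n+1}(X,\Omega^{\ge r})\to H^{n+1}_\dR(X)$ is injective for $r=n-1$ and $r=n$; and
\item if $p=2$, then $X$ lifts to $S_{W_2}$.
\end{enumerate}
Then the log smooth deformations of $X$ are unobstructed: their hull is
\[
W\ps{Q}\ps{x_1,\dots,x_s},\qquad s=\dim_k H^1(X,T).
\]
Moreover, every volume form on $X$ extends to the versal formal deformation.
\end{theorem}

Hypothesis (2) holds if the Hodge spectral sequence degenerates, for instance if $p>n$ and $X$ lifts to $S_{W_2}$ \cite[Theorem 4.12]{Kat89}. There is also a numerical criterion. Put
\[
h^j=\sum_{a+b=j}\dim_k H^b(X,\Omega^a),\qquad b_j=\operatorname{rank}_W H^j_\crys(X/W).
\]
Then (1) and (2) both follow from the equality $h^{n+1}=b_{n+1}$ (Lemma \ref{lem:numerical}). Even for trivial log structures, Theorem \ref{thm:main} imposes conditions in fewer degrees than Theorem \ref{thm:bt}.

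\subsection{The example of pairs}
Take $Q=0$, and let $Y$ be a smooth proper variety with a simple normal crossing divisor $\Delta$ such that $K_Y+\Delta\sim0$. With its divisorial log structure, $Y$ is log Calabi--Yau, and its log smooth deformations are the deformations of the pair $(Y,\Delta)$. In this case Theorem \ref{thm:main} is a mixed characteristic form of the unobstructedness theorems of Katzarkov--Kontsevich--Pantev \cite{KKP08} and Iacono \cite{Iac15}.

\subsection{Smoothing normal crossing varieties}
Now take $Q=\N$, so that $\Lambda=W\ps{t}$. A normal crossing variety carries a log structure of \emph{semistable type} over $S_k$ precisely when it is $d$-semistable in the sense of Friedman; see \cite{KN94} and \cite[Section 11]{FK96}. It is then log smooth of Cartier type, and $\Omega^n$ is its dualizing sheaf. We obtain a version of the Kawamata--Namikawa smoothing theorem at every prime:

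\begin{theorem}\label{thm:smoothing}
Let $X$ be a projective normal crossing variety of dimension $n$ over $k$, with a log structure of semistable type and trivial dualizing sheaf. If $h^{n-1}=b_{n-1}$, then $X$ satisfies the hypotheses of Theorem \ref{thm:main}.

If these hypotheses hold and $H^2(X,\cO_X)=0$, then $X$ is the special fiber of a projective semistable scheme over $k\ps{t}$, and also of one over $W$. In both cases the generic fiber is smooth with trivial canonical bundle.
\end{theorem}

For threefolds, the obstruction group $H^2(X,T)$ is dual to $H^1(X,\Omega^1)$, so one cannot expect it to vanish. Here the hypotheses can be checked with coherent cohomology alone:

\begin{corollary}\label{cor:threefolds}
Let $X$ be a projective normal crossing threefold over $k$, with a log structure of semistable type and trivial dualizing sheaf. Suppose that $H^j(X,\cO_X)=H^0(X,\Omega^j)=0$ for $j=1,2$, and that $H^1(X,\Omega^1)$ is spanned by Chern classes of line bundles. Then $X$ has unobstructed log deformations and admits projective semistable smoothings over $k\ps{t}$ and over $W$.
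\end{corollary}

\subsection{Exactification and repletion}
Our strategy has a parallel in Lundemo's deformation theory of log ring spectra \cite{Lun23}. Its guiding idea is that Kato's exactification, called \emph{repletion} by Rognes \cite{Rog09}, removes the log structure from infinitesimal questions. Replete augmented log algebras are the same as ordinary augmented algebras \cite[Proposition 1.9]{Lun23}, and log square-zero extensions are the strict ones \cite[Theorem 1.16]{Lun23}. Lundemo proves log \'etale rigidity by climbing a tower of such extensions, along which the monoid does not change.

Our argument for proper varieties has a similar shape. Only the discrete theory is needed, for which the foundations are due to Kato \cite{Kat89}; see \cite{Zha26} for a derived theory. In the \'etale case, each step of the tower is unobstructed because the cotangent complex vanishes. For us that role is played by the volume form.

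A \emph{PD base} is an Artinian local $\Lambda$-algebra with residue field $k$, with divided powers $\gamma$ on its maximal ideal that are compatible with those on $pW$. A surjection $A'\to A$ of PD bases, with kernel $I$, is \emph{PD square-zero} if $\fm_{A'}I=0$ and $\gamma_j(I)=0$ for all $j\ge2$.

\begin{theorem}\label{thm:onestep}
Let $X$ be log Calabi--Yau of dimension $n$, and assume that $H^{n+1}(X,\Omega^{\ge n-1})\to H^{n+1}_\dR(X)$ is injective. Let $A'\to A$ be PD square-zero, and let $X_A$ be a deformation of $X$ over $A$ with a volume form $\omega$. Then $(X_A,\omega)$ lifts to $A'$ if and only if the class
\[
[\omega]\in H^n_\dR(X_A/A)\cong H^n_\crys(X/A)
\]
lifts to $H^n_\crys(X/A')$.
\end{theorem}

\subsection{A proof outline}
The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item The replete \v{C}ech nerve of a local lifting of $X_A$ consists of ordinary smooth schemes over local liftings. On its divided power envelope, a lift of $[\omega]$ singles out one gluing isomorphism, which satisfies the cocycle condition. This proves Theorem \ref{thm:onestep}.
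\item We build a tower of PD bases, all with monoid $Q$. Frobenius shows that classes in $H^n_\crys$ lift along the whole tower, including in the directions of $Q$.
\item The limit of the tower contains $\Lambda\ps{x_1,\dots,x_s}$, and so it detects every equation of the hull.
\end{enumerate}

Several ingredients have well-known antecedents. Detecting obstructions in de Rham cohomology goes back to Bloch \cite{Blo72}; see also \cite{Man04}. The \v{C}ech argument in (1) is in the style of Deligne--Illusie \cite{DI87}. The Frobenius argument in (2) is Dwork's trick, as used by Hyodo--Kato \cite[Section 5]{HK94}. Testing smoothness on divided power algebras is an idea of \cite{Sch03, ES05}, and is also used in \cite{BT24}.

\subsection{Future perspectives}
We do not treat log structures with singularities, such as the toroidal crossing spaces of \cite{FFR21}, and we address algebraization only when $H^2(X,\cO_X)=0$. Brantner--Taelman also construct canonical lifts of ordinary Calabi--Yau varieties. A logarithmic version of that result is not proved here.

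\subsection{Outline}
Section \ref{sec:nerve} contains background and the description of the replete \v{C}ech nerve. Theorem \ref{thm:onestep} is proved in Section \ref{sec:onestep}. We construct the tower in Section \ref{sec:tower} and prove Theorem \ref{thm:main} in Section \ref{sec:unobstructed}. Section \ref{sec:smoothing} contains the proofs of Theorem \ref{thm:smoothing} and Corollary \ref{cor:threefolds}.

\section{The replete \v{C}ech nerve}\label{sec:nerve}

We first collect the results on log deformations and log crystalline cohomology that we shall use. We then describe a complex that computes the latter and keeps track of a given deformation. Throughout, $X$ is as in Section \ref{subsec:logcy}, and log structures are fine and defined in the \'etale topology.

\subsection{Log smooth deformations}\label{subsec:deformations}
A \emph{deformation} of $X$ over $A$ is a log smooth $X_A\to S_A$ with an identification of its closed fiber with $X$. It is integral over $S_A$, hence flat. Let $A'\to A$ be a surjection with kernel $I$ such that $\fm_{A'}I=0$. We use the following facts from \cite[(3.9), (3.14)]{Kat89}.

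An affine $V$, strict \'etale over $X_A$, has a lifting $V'$ over $A'$, unique up to isomorphism. We write $V_0$ for its closed fiber. If $U$ is another such affine, with lifting $U'$, then any map $V\to U$ over $X_A$ lifts to a map $g\colon V'\to U'$, which is necessarily strict \'etale. These lifts form a torsor under $I\otimes_kT(V_0)$, with action
\begin{equation}\label{eq:torsor}
(g+\theta)^*f=g^*f+\theta(df),\qquad (g+\theta)^*m=g^*m\cdot(1+\theta(\dlog m))
\end{equation}
on functions $f$ and sections $m$ of the monoid sheaf. A lifting of $X_A$ is obtained by gluing local liftings, and the obstruction to this lies in $I\otimes_kH^2(X,T)$.

The functor $\Def_X$ of isomorphism classes of deformations has tangent space $H^1(X,T)$ and admits a hull \cite[Theorem 8.7]{FK96}. Thus there is a complete local $\Lambda$-algebra
\begin{equation}\label{eq:hull}
R=\Lambda\ps{x_1,\dots,x_s}/\mathfrak b,\qquad R/(\fm_\Lambda R+(x)^2)=k[x]/(x)^2,
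\end{equation}
and a smooth morphism $\operatorname{Hom}_\Lambda(R,-)\to\Def_X$.

\subsection{Log crystalline cohomology}\label{subsec:crys}
For a PD base $A$, let $R\Gamma_\crys(X/A)$ denote the log crystalline cohomology of $X$ relative to $(S_A,\fm_A,\gamma)$. It has the following properties.
\begin{enumerate}
\item It is computed by the de Rham complex of the log PD envelopes of any embedding system, functorially in the system \cite[(2.18)--(2.20)]{HK94}. In particular, it agrees with $R\Gamma_\dR(X_A/A)$ for every deformation $X_A$.
\item It is a perfect complex, compatible with derived base change along maps of PD bases; see \cite[Theorem 6.10]{Kat89} and \cite[Section 1.11]{Bei13}.
\item Since $X$ is of Cartier type, Frobenius is bijective on $H^*_\crys(X/W)[1/p]$ \cite[(2.24), (3.2)]{HK94}.
\end{enumerate}

\subsection{The envelopes}\label{subsec:envelopes}
For the rest of this section, fix a PD square-zero extension $A'\to A$ with kernel $I$, and a deformation $X_A$. Choose a strict \'etale surjection $U\to X_A$ with $U$ affine, and a lifting $U'$ over $A'$. After refining $U$, we may assume that $\Omega^1(U')$ has a basis $\dlog m_1,\dots,\dlog m_n$. Put
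\[
U^q=U\times_{X_A}\cdots\times_{X_A}U,\qquad Z^q=U'\times_{S_{A'}}\cdots\times_{S_{A'}}U'
\]
with $q+1$ factors each, and let $p_0,\dots,p_q$ denote the projections. Since $X$ is separated, $U^q$ is affine and $U^q\to Z^q$ is a closed immersion. It is in general not exact.

Let $E^q$ be the log PD envelope of the closed fiber $U^q_0$ in $Z^q$, compatible with $\gamma$ \cite[(5.4)]{Kat89}. In particular $E^0=U'$. We write $\Omega^\bullet(E^q)$ for the global sections of $\cO_{E^q}\otimes\Omega^\bullet_{Z^q}$.

Let $V$ be affine and strict \'etale over $X_A$, with lifting $V'$, and let $g_0,\dots,g_q\colon V'\to U'$ be lifts of maps $V\to U$ over $X_A$. By flatness, $\gamma$ extends to $V'$, so that $V_0\to V'$ is an exact PD thickening. The universal property of the envelope therefore gives a unique PD morphism
\[
(g_0,\dots,g_q)\colon V'\to E^q
\]
over $Z^q$. In the same way we obtain a canonical map $U^q\to E^q$, through which the restriction of $(g_0,\dots,g_q)$ to $V$ factors.

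The next lemma is where repletion removes the log structure; compare \cite[Proposition 6.5]{Kat89}.

\begin{lemma}\label{lem:replete}
Take $V=U^q$, and let $g_0,\dots,g_q$ lift the projections. Then $\cO(E^q)$ is a divided power polynomial algebra $\cO(V')\langle\xi\rangle$ on $qn$ variables, in such a way that $(g_0,\dots,g_q)$ is the locus $\xi=0$. As differential graded algebras,
\[
\Omega^\bullet(E^q)\cong\Omega^\bullet(V')\otimes_\Z\Omega^\bullet_{\Z\langle\xi\rangle},
\]
where the last factor is the divided power de Rham complex.
\end{lemma}

\begin{proof}
Since $g_0$ is strict \'etale, the envelope does not change if we replace $Z^q$ by $Z=V'\times_{S_{A'}}(U')^{q}$. This is log smooth over $V'$, with the section $(g_1,\dots,g_q)$. \'Etale locally we may form the repletion $V'\to Z^\rep\to Z$ of the section, in which the first map is an exact closed immersion and the second is log \'etale. The log PD envelope is the ordinary PD envelope in $Z^\rep$ \cite[(4.10), (5.6)]{Kat89}.

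Now $Z^\rep$ is replete and augmented over $V'$, so along the section its log structure differs from that of $V'$ only by units; cf.\ \cite[Proposition 1.9]{Lun23}. Indeed, the section induces isomorphisms on the stalks of $M/\cO^\times$, and hence so does its retraction. Near the section, $Z^\rep\to V'$ is therefore strict, and so it is smooth in the ordinary sense.

For $1\le l\le q$ and $1\le a\le n$, let $u_{l,a}$ be the quotient of $p_l^*m_a$ by the pullback of $g_l^*m_a$ from $V'$. This is a unit near the section and equals $1$ along it. The forms $\dlog u_{l,a}$ are a basis of $\Omega^1_{Z^\rep/V'}$. Hence the functions $\xi_{l,a}=u_{l,a}-1$ are \'etale coordinates over $V'$ that cut out the section, and the envelope is the divided power polynomial algebra on them. The $\xi_{l,a}$ are globally defined on $E^q$, so this description is global. The last assertion follows because the $d\xi_{l,a}$ complete a basis of $\Omega^1(V')$ to one of $\Omega^1(E^q)$.
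\end{proof}

\subsection{The Hodge filtration}
Let $C$ be the total complex of $\Omega^\bullet(E^\bullet)$. Its differential on $\Omega^\bullet(E^q)$ is $\partial=\delta+(-1)^qd$, with $\delta$ the \v{C}ech differential. By Section \ref{subsec:crys}(1), $C$ computes $R\Gamma_\crys(X/A')$.

Let $\check C$ be the total complex of $\Omega^\bullet(U^\bullet)$, which computes $R\Gamma_\dR(X_A/A)$. Restriction along $U^q\to E^q$ gives a map $C\to\check C$ that represents base change from $A'$ to $A$. It is termwise surjective by Lemma \ref{lem:replete}. Let $N$ be its kernel.

The kernel $J$ of $\cO(E^q)\to\cO(U^q)$ is stable under divided powers. We filter $C$ by
\[
F^r\Omega^a(E^q)=J^{[r-a]}\,\Omega^a(E^q),
\]
where $J^{[j]}$ is the unit ideal for $j\le0$, and we put $F^rN=N\cap F^rC$. Note that $F^0N=N$.

\begin{lemma}\label{lem:kernel}
There are isomorphisms $H^*(F^rN)\cong I\otimes_kH^*(X,\Omega^{\ge r-1})$, compatible with varying $r$.
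\end{lemma}

\begin{proof}
We have $I\cdot C=I\otimes_k(C/\fm_{A'}C)$ by flatness. Restriction to $U^\bullet_0$ thus gives the second map in the diagram
\[
F^rN\longleftarrow I\cdot F^{r-1}C\longrightarrow I\otimes_k\operatorname{Tot}\Omega^{\ge r-1}(U_0^\bullet),
\]
and the first map is the inclusion. It suffices to show that both are quasi-isomorphisms for each fixed $q$.

Use Lemma \ref{lem:replete}, and let $K_w\subset\Omega^\bullet_{\Z\langle\xi\rangle}$ be the part of weight $w$, where $\xi$ and $d\xi$ have weight one. Then $K_0=\Z$. For $w>0$, the complex $K_w$ is contractible, by the divided power Poincar\'e lemma. The ideal $J$ is generated by $I$ and the positive divided powers of the $\xi$, and $I^{[2]}=0$. Therefore
\[
F^r\Omega^\bullet(E^q)=\bigoplus_{w\ge0}F^{r-w}\Omega^\bullet(V')\otimes K_w,
\]
where $F^r\Omega^\bullet(V')$ is the complex $I\Omega^{r-1}(V')\to\Omega^r(V')\to\Omega^{r+1}(V')\to\cdots$. In both $F^rN$ and $I\cdot F^{r-1}C$, the summands with $w>0$ are acyclic. The summand with $w=0$ is $I\Omega^{\ge r-1}(V')=I\otimes_k\Omega^{\ge r-1}(V_0)$ in both, and the two maps are the identity on it.
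\end{proof}

\section{Lifting along a square-zero extension}\label{sec:onestep}

We now prove Theorem \ref{thm:onestep}. We keep the notation of Section \ref{sec:nerve}, and we let $\omega$ be a volume form on $X_A$ with reduction $\omega_0$. The first step is to move a lift of $[\omega]$ into the Hodge filtration.

\begin{lemma}\label{lem:filteredlift}
Assume that $H^{n+1}(X,\Omega^{\ge n-1})\to H^{n+1}_\dR(X)$ is injective and that $[\omega]$ lifts to $H^n_\crys(X/A')$. Then there is a cocycle $c\in F^nC$ of degree $n$ whose image in $\check C$ is $\omega|_U$.
\end{lemma}

\begin{proof}
Choose a cocycle $c'\in C$ representing a lift of $[\omega]$. As $C\to\check C$ is surjective, we may change $c'$ by a coboundary so that it maps to $\omega|_U$. Choose also a form $f\in\Omega^n(U')\subset F^nC$ lifting $\omega|_U$. Then $\partial f$ is a cocycle in $F^nN$. It is a coboundary in $N$, since $\partial f=\partial(f-c')$.

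By Lemma \ref{lem:kernel} and the hypothesis, $H^{n+1}(F^nN)\to H^{n+1}(N)$ is injective. Hence $\partial f=\partial e$ for some $e\in F^nN$, and we take $c=f-e$.
\end{proof}

\subsection{Gluing data from a cocycle}
Fix $c$ as in Lemma \ref{lem:filteredlift}. Its components $c_q\in J^{[q]}\Omega^{n-q}(E^q)$ satisfy
\begin{equation}\label{eq:cocycle}
dc_1=p_1^*c_0-p_0^*c_0,\qquad \delta c_1=-dc_2.
\end{equation}
Let $V'$ and $g_0,\dots,g_q$ be as in Section \ref{subsec:envelopes}. The PD morphism $(g_0,\dots,g_q)$ carries $J$ into $I\cO(V')$, and hence carries $J^{[2]}$ to zero. We may therefore define
\[
\beta(g_0,g_1):=(g_0,g_1)^*c_1\in I\Omega^{n-1}(V')=I\otimes_k\Omega^{n-1}(V_0).
\]
This is compatible with strict \'etale pullback in $V'$.

\begin{proposition}\label{prop:beta}
For lifts $g_0,g_1,g_2\colon V'\to U'$ and $\theta\in I\otimes_kT(V_0)$, we have
\begin{enumerate}
\item $\beta(g_0,g_2)=\beta(g_0,g_1)+\beta(g_1,g_2)$;
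\item $g_1^*c_0-g_0^*c_0=d\beta(g_0,g_1)$; and
\item $\beta(g_0,g_1+\theta)=\beta(g_0,g_1)+\iota_\theta\omega_0$, where $\iota_\theta$ denotes contraction.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), pull back the second equation of \eqref{eq:cocycle} along $(g_0,g_1,g_2)$, which kills $c_2$. For (2), pull back the first equation along $g=(g_0,g_1)$.

For (3), recall that $\Omega^1_{Z^1}=p_0^*\Omega^1\oplus p_1^*\Omega^1$. Let $\tilde\theta\colon\Omega^1(E^1)\to I\otimes_k\cO(V_0)$ be zero on the first summand and $\theta$ on the second. The formulas \eqref{eq:torsor}, applied to $g$ and $\tilde\theta$, define a morphism $g+\tilde\theta\colon V'\to E^1$. It is a PD morphism, because
\[
\gamma_j(y+i)=\gamma_j(y)+\gamma_{j-1}(y)\,i\quad\text{for } i\in I\cO(V'),\qquad d\gamma_j(f)=\gamma_{j-1}(f)\,df.
\]
Its composite to $Z^1$ has components $g_0$ and $g_1+\theta$. By uniqueness, $g+\tilde\theta$ is the morphism $(g_0,g_1+\theta)$.

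Write $c_1=\sum_\nu f_\nu\eta_\nu$ with $f_\nu\in J$ and $\eta_\nu\in\Omega^{n-1}(E^1)$, and let a bar denote pullback to $V_0$. Both $g$ and $g+\tilde\theta$ send $f_\nu$ into $I\cO(V')$, which is killed by $\fm_{A'}$, and the two morphisms agree on $V_0$. Hence
\begin{equation}\label{eq:difference}
\beta(g_0,g_1+\theta)-\beta(g_0,g_1)=\sum_\nu\tilde\theta(df_\nu)\,\overline{\eta}_\nu.
\end{equation}

Let $\rho\colon\Omega^a(E^1)\to I\otimes_k\Omega^{a-1}(V_0)$ be contraction with $\tilde\theta$ followed by pullback to $V_0$. It vanishes on functions and satisfies
\[
\rho(\alpha\wedge\eta)=\rho(\alpha)\wedge\overline\eta+(-1)^{|\alpha|}\,\overline\alpha\wedge\rho(\eta).
\]
We have $\overline{f_\nu}=0$, and so also $\overline{df_\nu}=d\overline{f_\nu}=0$. Applying $\rho$ to $dc_1=\sum_\nu(df_\nu\wedge\eta_\nu+f_\nu\,d\eta_\nu)$ therefore yields the right-hand side of \eqref{eq:difference}. On the other hand, \eqref{eq:cocycle} gives
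\[
\rho(dc_1)=\rho(p_1^*c_0)-\rho(p_0^*c_0)=\iota_\theta\omega_0-0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onestep}]
If $(X_A,\omega)$ lifts to $(X_{A'},\omega')$, then the class of $\omega'$ in $H^n_\dR(X_{A'}/A')\cong H^n_\crys(X/A')$ lifts $[\omega]$.

Conversely, suppose that $[\omega]$ lifts, and choose $c$ as in Lemma \ref{lem:filteredlift}. Since $\omega_0$ is a volume form, $\theta\mapsto\iota_\theta\omega_0$ is an isomorphism $T\to\Omega^{n-1}$. Proposition \ref{prop:beta}(3) then has the following consequence. Given $g_0\colon V'\to U'$ and a second map $V\to U$ over $X_A$, the latter has a \emph{unique} lift $g_1$ with $\beta(g_0,g_1)=0$.

Apply this to $V=U^1$ and its two projections. Both lifts $g_0,g_1$ are strict \'etale, so they define an isomorphism between the two pullbacks to $U^1$ of the lifting $U'$. We check the cocycle condition on a lifting of $U^2$. Fix a lift $h_0$ of the first projection. Applying the isomorphism twice produces lifts $h_1,h_2$ of the other projections with $\beta(h_0,h_1)=\beta(h_1,h_2)=0$. Applying it once produces a lift $h_2'$ of the last projection with $\beta(h_0,h_2')=0$. Proposition \ref{prop:beta}(1) gives $\beta(h_0,h_2)=0$, so $h_2=h_2'$ by uniqueness.

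Thus $U'$ descends to a lifting $X_{A'}$ of $X_A$. By Proposition \ref{prop:beta}(2) we have $g_0^*c_0=g_1^*c_0$. Hence $c_0$ descends to a form on $X_{A'}$, and this form lifts $\omega$.
\end{proof}

\section{The divided power tower}\label{sec:tower}

Theorem \ref{thm:onestep} applies only to bases with divided powers. In this section we construct a tower of such bases that is large enough to detect the hull, and we compute crystalline cohomology along it. Put $K=W[1/p]$.

\begin{construction}\label{constr:tower}
Since $Q$ is fine and sharp, there is a homomorphism $\deg\colon Q\to\N$ with $\deg\ge2$ on $Q\setminus\{0\}$. Grade $P=W[Q][x_1,\dots,x_s]$ by this degree and by $\deg x_j=1$. Each $P_e$ is a finite free $W$-module. Define
\[
D=\bigoplus_{e\ge0}D_e\subset P[1/p],\qquad D_e=\frac1{e!}P_e.
\]
Binomial coefficients are integers, so $D$ is a subring. The numbers $(je)!/(j!\,(e!)^j)$ are integers for $e\ge1$, so $\gamma_j(f)=f^j/j!$ carries $D_e$ into $D_{je}$. For $i\ge1$, put
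\[
\fa_i=\bigoplus_{e\ge0}p^{\max(i-e,0)}D_e,\qquad A_i=D/\fa_i.
\]
The $A_i$ are Artinian local $\Lambda$-algebras, with limit $\widehat D=\prod_eD_e$. The first two are
\begin{equation}\label{eq:bottom}
A_1=k,\qquad A_2=W_2\times_kk[x]/(x)^2.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:tower}
Each $A_i$ is a PD base, and $\fm_{A_{i+1}}$ kills the kernel of $A_{i+1}\to A_i$. This extension is PD square-zero if $i\ge2$ or if $p$ is odd.
\end{lemma}

\begin{proof}
We have $\fa_i\fa_{i'}\subset\fa_{i+i'}$. By the addition formula for divided powers, it remains to compute $\gamma_j(p^af)$ for $j\ge2$, $f\in D_e$, and $a+e\ge i$.

If $e\ge1$, this element is $p^{aj}\gamma_j(f)$, which lies in $\fa_{ji}\subset\fa_{i+1}$. If $e=0$, its valuation is at least
\[
aj-\frac{j-1}{p-1}=a+(j-1)\Bigl(a-\frac1{p-1}\Bigr).
\]
This is always at least $a$, and it exceeds $a$ if $a\ge2$ or if $p$ is odd.
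\end{proof}

\subsection{Crystalline cohomology along the tower}
The next result is the only place in the proof of Theorem \ref{thm:main} where we use that $X$ is of Cartier type.

\begin{proposition}\label{prop:surjective}
Assume that $H^{n+1}_\crys(X/W)$ is torsion-free. Let $A'\to A$ be a surjection of PD bases, where $A'$ is a PD quotient of some $A_i$. Then $H^n_\crys(X/A')\to H^n_\crys(X/A)$ is surjective.
\end{proposition}

\begin{proof}
Put $B=D/\bigoplus_{e>i}D_e$. This is a finite free local $W$-algebra that surjects onto $A'$. Let $B_+$ be its nilpotent ideal of elements of positive degree, so that $B/B_+=W$. By Section \ref{subsec:crys}(2),
\[
R\varprojlim_m R\Gamma_\crys\bigl(X/(B/p^m)\bigr)
\]
is a perfect complex of $B$-modules, whose base changes compute the cohomology over $A'$, $A$, and $W$. Represent it by a bounded complex $L$ of finite free $B$-modules whose differentials have entries in $\fm_B$. It suffices to show that the differential $\lambda\colon L^n\to L^{n+1}$ is zero.

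We first work modulo $B_+$. The module $Y$ of $(n+1)$-cocycles of $L\otimes_BW$ is a direct summand of $L^{n+1}\otimes_BW$. The image of $\lambda\otimes W$ therefore lies in $pY$. The quotient of $Y$ by this image is $H^{n+1}_\crys(X/W)$, which is torsion-free. Hence $\lambda\otimes W=0$.

Let $\varphi$ be the endomorphism of $D$ that is the Frobenius on $W$ and raises monomials to the $p$th power. It carries $D_e$ into $D_{pe}$, so it induces a PD endomorphism of $B$. Together with multiplication by $p$ on $Q$, it extends the Frobenius of $S_k$. The absolute Frobenius of $X$ thus gives a map $\varphi^*L\to L$.

The ring $B_K=B[1/p]$ is Artinian and local, with residue field $K$. The map $\varphi^*L_K\to L_K$ is a quasi-isomorphism over the residue field, by Section \ref{subsec:crys}(3). By Nakayama's lemma it is a quasi-isomorphism. Iterating, we find $L_K\simeq(\varphi^m)^*L_K$ for all $m$.

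For $p^m>i$, the map $\varphi^m$ factors as $B_K\to K\to B_K$. So $L_K$ is quasi-isomorphic to a complex of finite free $B_K$-modules with zero differential. Over a local ring, this implies that $L_K$ is the direct sum of such a complex and of identity maps between free modules. In suitable bases, $\lambda_K$ is then a block matrix $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. It vanishes over the residue field, so $\lambda_K=0$. Finally $B$ is torsion-free, and so $\lambda=0$.
\end{proof}

\begin{corollary}\label{cor:volume}
Assume that $H^{n+1}_\crys(X/W)$ is torsion-free and that the map $H^{n+1}(X,\Omega^{\ge n})\to H^{n+1}_\dR(X)$ is injective. Then, for every deformation $X_i$ of $X$ over $A_i$, the map $H^0(X_i,\Omega^n)\to H^0(X,\Omega^n)$ is surjective.
\end{corollary}

\begin{proof}
Let $X_{i-1}$ be the reduction of $X_i$, and let $I$ be the kernel of $A_i\to A_{i-1}$. By induction, it suffices to lift a given $\omega\in H^0(X_{i-1},\Omega^n)$ to $X_i$. The obstruction lies in
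\[
I\otimes_kH^1(X,\Omega^n)=I\otimes_kH^{n+1}(X,\Omega^{\ge n}).
\]
Its image in $I\otimes_kH^{n+1}_\dR(X)$ is the obstruction to lifting $[\omega]$ to $H^n_\dR(X_i/A_i)$, which vanishes by Proposition \ref{prop:surjective}. We conclude by the injectivity hypothesis.
\end{proof}

\section{Unobstructedness}\label{sec:unobstructed}

We now climb the tower and pass to the limit. Throughout this section, $X$ satisfies the hypotheses of Theorem \ref{thm:main}, and $R$ is the hull \eqref{eq:hull}.

\begin{proposition}\label{prop:climb}
The variety $X$ lifts to $S_{W_2}$, and for $i\ge2$ the map $\Def_X(A_{i+1})\to\Def_X(A_i)$ is surjective.
\end{proposition}

\begin{proof}
For $p=2$, the first claim is a hypothesis. For odd $p$, the extension $W_2\to k$ is PD square-zero and $W_2$ is a PD quotient of $A_2$. The class of a volume form lifts by Proposition \ref{prop:surjective}, and Theorem \ref{thm:onestep} applies.

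A deformation over $A_i$ carries a volume form, by Corollary \ref{cor:volume} and Nakayama's lemma. Its class lifts to $H^n_\crys(X/A_{i+1})$ by Proposition \ref{prop:surjective}. For $i\ge2$, Lemma \ref{lem:tower} allows us to apply Theorem \ref{thm:onestep} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A lifting of $X$ to $S_{W_2}$ is induced by a map $R\to W_2$. Combining it with the quotient map $R\to k[x]/(x)^2$, we obtain a map $R\to A_2$ by \eqref{eq:bottom}. By Proposition \ref{prop:climb} and the smoothness of $\operatorname{Hom}_\Lambda(R,-)\to\Def_X$, this map lifts successively to every $A_i$. In the limit we obtain a map of $\Lambda$-algebras
\[
\psi\colon\Lambda\ps{x_1,\dots,x_s}\longrightarrow R\longrightarrow\widehat D.
\]

We claim that $\psi$ is injective. Since $D_1=\bigoplus_lWx_l$, our choice of map to $A_2$ shows that
\[
\psi(x_j)=a_j+\sum_l\mu_{jl}x_l+(\text{terms of degree}\ge2),
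\]
where $a_j\in pW$ and the matrix $\mu$ over $W$ is congruent to the identity modulo $p$. The elements $y=\mu^{-1}(x-a)$ form another system of coordinates on $\Lambda\ps{x}$, and $\psi(y_j)\equiv x_j$ modulo terms of degree at least $2$.

Filter $\Lambda\ps{y}$ by degree, with $\deg y_j=1$. Then $\psi$ respects the filtrations, and on associated graded rings it is the inclusion $P\subset D$. The filtration is separated, so $\psi$ is injective. As $\psi$ factors through $R$, we conclude that $\mathfrak b=0$.

For the last assertion, represent the cohomology of $\Omega^n$ on the versal formal deformation by a complex $G^0\to G^1\to\cdots$ of finite free $R$-modules, with differentials in $\fm_R$. Then $G^0\otimes_Rk=H^0(X,\Omega^n)$. By Corollary \ref{cor:volume} and Nakayama's lemma, $G^0\to G^1$ vanishes after base change to every $A_i$. It therefore vanishes after base change along the injective map $\psi$, and so it is zero. Thus every section of $\Omega^n$ on $X$ extends.
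\end{proof}

\section{Smoothing normal crossing varieties}\label{sec:smoothing}

It remains to deduce the geometric applications. We begin with two lemmas that verify the hypotheses of Theorem \ref{thm:main}.

\subsection{A numerical criterion}
The Hodge spectral sequence and the universal coefficient sequence
\begin{equation}\label{eq:uct}
0\to H^j_\crys(X/W)/p\to H^j_\dR(X)\to H^{j+1}_\crys(X/W)[p]\to0
\end{equation}
give the inequalities $h^j\ge\dim H^j_\dR(X)\ge b_j$.

\begin{lemma}\label{lem:numerical}
If $h^{n+1}=b_{n+1}$, then hypotheses (1) and (2) of Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
Both inequalities are equalities for $j=n+1$. By \eqref{eq:uct}, the second equality forces $H^{n+1}_\crys(X/W)$ to be torsion-free. For any $r$, consider the exact sequence
\[
H^{n+1}(X,\Omega^{\ge r})\to H^{n+1}_\dR(X)\to H^{n+1}(X,\Omega^{<r}).
\]
The dimensions of the outer terms add up to at most $h^{n+1}$, which is the dimension of the middle term. So the first map is injective.
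\end{proof}

\subsection{Lifting modulo $p^2$}
The following lemma is needed only for $p=2$. It combines Serre duality with Kato's logarithmic form of \cite{DI87}; compare \cite{AS23} for smooth varieties.

\begin{lemma}\label{lem:modp2}
Suppose that the scheme underlying $X$ is Cohen--Macaulay of pure dimension $n$ with trivial dualizing sheaf, and that $\dim H^{n-1}_\dR(X)=h^{n-1}$. Then $X$ lifts to $S_{W_2}$.
\end{lemma}

\begin{proof}
Let $X^{(p)}$ be the base change of $X$ along the Frobenius of $S_k$, and let $F\colon X\to X^{(p)}$ be the relative Frobenius. By \cite[Theorem 4.12]{Kat89}, the Cartier isomorphism identifies $\mathcal H^b(F_*\Omega^\bullet)$ with $\Omega^b_{X^{(p)}}$. By the same theorem, $X^{(p)}$ lifts to $S_{W_2}$ if and only if the class
\[
\epsilon\in\Ext^2(\Omega^1_{X^{(p)}},\cO_{X^{(p)}})
\]
of the complex $\tau_{\le1}F_*\Omega^\bullet$ vanishes.

The conjugate spectral sequence has $E_2^{a,b}=H^a(X^{(p)},\Omega^b)$. By our hypothesis on dimensions, its differentials out of total degree $n-1$ vanish. One of them is the map
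\[
H^{n-2}(X^{(p)},\Omega^1)\to H^n(X^{(p)},\cO),
\]
which is the product with $\epsilon$ up to sign. Serre duality now gives $\epsilon=0$.

Finally, the Frobenius of $S_k$ lifts to $S_{W_2}$. Base change along this lift carries the obstruction class of $X$ to that of $X^{(p)}$, through the Frobenius-semilinear bijection $H^2(X,T)\to H^2(X^{(p)},T)$. So the obstruction class of $X$ vanishes as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
Suppose that $h^{n-1}=b_{n-1}$. Serre duality gives $h^{n+1}=h^{n-1}$, and Poincar\'e duality for Hyodo--Kato cohomology \cite{Tsu99} gives $b_{n+1}=b_{n-1}$. Hypotheses (1) and (2) follow from Lemma \ref{lem:numerical}. We also have $\dim H^{n-1}_\dR(X)=h^{n-1}$, so (3) follows from Lemma \ref{lem:modp2}.

Now assume the hypotheses of Theorem \ref{thm:main}, and that $H^2(X,\cO_X)=0$. Setting $x_1=\dots=x_s=0$ in the versal deformation, we obtain a formal deformation over $W\ps{t}$ with a volume form. An ample line bundle on $X$ extends to it, since $H^2(X,\cO_X)=0$. By Grothendieck's existence theorem, it algebraizes to a flat projective scheme $\mathcal X$ over $W\ps{t}$. The relative dualizing sheaf of $\mathcal X$ is trivial, because its formal completion is $\Omega^n$.

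Affine liftings are unique, so the formal deformation is \'etale locally given by an equation $z_0\cdots z_r=t$. The completed strict local rings of $\mathcal X$ at the closed points of $X$ are thus of the form
\[
W(\bar k)\ps{t,z_0,\dots,z_n}/(z_0\cdots z_r-t).
\]
By properness, $\mathcal X$ is smooth over the locus $t\ne0$. The two required semistable schemes are the base changes of $\mathcal X$ along $W\ps{t}\to k\ps{t}$ and along the map $W\ps{t}\to W$ with $t\mapsto p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threefolds}]
By Theorem \ref{thm:smoothing}, it suffices to show that $h^2=b_2$. The hypotheses give $h^1=0$ and $h^2=\dim H^1(X,\Omega^1)$. Chern classes of line bundles lift to $H^2(X,\Omega^{\ge1})$, and no differential can hit them because $h^1=0$. Hence $H^2_\dR(X)$ has dimension $h^2$ and is spanned by Chern classes.

These classes lift to $H^2_\crys(X/W)$. The group $H^2_\crys(X/W)$ is torsion-free by \eqref{eq:uct}, since $H^1_\dR(X)=0$. Applying \eqref{eq:uct} with $j=2$, we conclude that $b_2=\dim H^2_\dR(X)=h^2$.
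\end{proof}

\end{document}
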